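\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cEnd}{\mathcal{E}nd\,}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The BVTS theorem beyond linear ind-varieties]{The Barth--Van de Ven--Tyurin--Sato theorem beyond linear ind-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

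\begin{abstract}
Vector bundles of finite rank on $\mathbf P^\infty$ split into line bundles. Penkov and Tikhomirov extended this theorem to linear ind-varieties with three properties L, A and T. We show that T and the vanishing condition in L are superfluous, and that A can be weakened. We then give a criterion which requires neither linearity nor projective subspaces. As a consequence, the splitting theorem holds on every direct limit of smooth complete intersections of bounded codimension, with arbitrary degrees and embeddings. For limits containing a mobile curve, it also holds for Fano complete intersections whose index tends to infinity, and for prime Fano manifolds whose index exceeds half the dimension by an amount tending to infinity.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle of finite rank on the complex projective ind-space $\mathbf P^\infty$ \emph{splits}, that is, it is a direct sum of line bundles. This is the Barth--Van de Ven--Tyurin--Sato (BVTS) Theorem, proved for rank two in \cite{BV} and in general in \cite{T}, \cite{Sa}.

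We study the same statement on the direct limit $\bX=\varinjlim X_m$ of a chain of closed embeddings
$$X_1\hookrightarrow X_2\hookrightarrow\dots\hookrightarrow X_m\hookrightarrow\dots$$
of smooth connected projective varieties whose dimensions tend to infinity. The chain is \emph{linear} if the restriction maps on Picard groups are surjective.

The BVTS Theorem was known for towers of hyperplane sections \cite{T} and for the ind-grassmannian $\mathbf G(\infty)$ \cite{DP} when Penkov and Tikhomirov \cite[Theorem 2.1]{PT2} proved it for all linear ind-varieties with three properties. Property L fixes a basis of the Picard group and prescribes a vanishing of $H^1$. Property A requires the lines through each point to be filled by a suitable family of copies of $\mathbf P^\infty$. Property T requires bundles which are trivial on lines to be trivial. Later Ermakova \cite{E} treated complete intersections of finite codimension in $\mathbf G(\infty)$. Non-linear chains of grassmannians were studied in \cite{PT1}. The problem of finding a sufficient condition which covers non-linear chains is posed in \cite{PT2}.

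We prove two criteria. The first, Theorem \ref{thmPR}, contains the theorem of Penkov and Tikhomirov. It shows that T and the vanishing in L can be dropped, and it replaces the copies of $\mathbf P^\infty$ by varieties whose divisors satisfy a multiplicity bound. The second, Theorem \ref{thmS}, concerns varieties of Picard number one and allows non-linear embeddings. Theorem \ref{thmEx} lists the resulting new cases of the BVTS Theorem. They include all direct limits of smooth hypersurfaces, some of which admit no non-constant morphism from $\mathbf P^\infty$.

The use of a maximal splitting type, and of a map to a flag variety which must have large fibres, goes back to Tyurin and Sato and is also the method of \cite{PT2}. We bound splitting types by the multiplicities of a theta divisor. These multiplicities are controlled by an estimate on complete intersections which does not depend on the number of equations. Varieties which are not Fano are handled by extending bundles to infinitesimal neighbourhoods. Infinitesimal methods were applied to tower theorems earlier in \cite{Fl} and \cite{CT}.

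Our conditions are sufficient, and we do not obtain a necessary and sufficient one. A natural candidate would be that the lines through each point admit no non-constant map to a finite-dimensional variety. Subsection \ref{counter} shows that this is not enough. We also do not know whether the BVTS Theorem holds on every direct limit of smooth complete intersections of unbounded codimension.

\section{Families of curves. Statement of the main results}

We work over $\mathbb C$. A vector bundle $\bE$ on $\bX$ is a system of bundles $E_m$ of the same finite rank on the $X_m$, with isomorphisms $E_{m+1}|_{X_m}\simeq E_m$. For a smooth projective variety $X$, let $N_k(X)$ be the space of rational $k$-cycles modulo numerical equivalence. Put $N_2(\bX)=\varinjlim N_2(X_m)$.

A \emph{family} on $X$ is a reduced projective subscheme $B$ of the Hilbert scheme of $X$ whose points are smooth rational curves. We denote its universal curve by $B\overset{\pi}\leftarrow U\overset{q}\to X$, and the subvariety of curves through $x$ by $B(x)$. The family is \emph{covering} if $q$ is surjective. A family $\bB$ on $\bX$ is an increasing union of families $B_m$ on the $X_m$.

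A \emph{cone} in $B$ with vertex $x$ is an irreducible projective variety $Y$ of positive dimension with a finite morphism $Y\to B(x)$. The induced $\PP^1$-bundle $\pi:U_Y\to Y$ has a section $\sigma$ which $q$ contracts to $x$. Let $\psi\in\Pic Y$ be the conormal bundle of $\sigma$.

If $Y$ is a smooth curve, we call it a \emph{pencil}. In this case $q$ is generically finite on $U_Y$, so $\deg\psi=-\sigma^2>0$. The \emph{class} of the pencil is
$$\gamma=q_*[U_Y]/\deg\psi\in N_2(X).$$
If a cone $Y$ has Picard number one, then $\psi$ is ample and all pencils mapping to $Y$ have the same class (see \eqref{lambda} below). We call it the class of $Y$.

\begin{definition}
Let $\kappa>0$ and $d\in\ZZ_{\ge1}$. A polarized variety $(Y,\psi)$ is \emph{$(\kappa,d)$-tame} if it is smooth of Picard number one, $\dim Y\ge d$, and for every effective divisor $D\equiv t\psi$ with $t\le d$ the set
$$\{y\in Y\mid \mult_yD>\kappa t\}$$
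is empty or has codimension greater than $d$. A cone $Y$ is $(\kappa,d)$-tame if $(Y,\psi)$ is.
\end{definition}

For example, $(\PP^n,\cO(\nu))$ is $(\nu,d)$-tame for $n\ge d$.

A family $\bB$ on $\bX$ \emph{satisfies the property} P if there is a class $\gamma\in N_2(\bX)$ such that each curve $\ell\in\bB$ belongs, for some $\kappa=\kappa(\ell)$ and every $d$, to a $(\kappa,d)$-tame cone of class $\gamma$. It \emph{satisfies the property} R if, for every $x\in\bX$, the ind-variety $\bB(x)$ is nonempty and all its morphisms to projective varieties are constant.

\begin{theorem}\label{thmPR}
Let $\{\bB_i=\varinjlim B_{im}\}$ be a set of families on $\bX$ satisfying the properties {\rm P} and {\rm R}, and let $\bE$ be a vector bundle on $\bX$.

(i) The splitting type of $\bE$ is constant on each $\bB_i$. Moreover, $\bE$ has a filtration by subbundles such that the restriction of each quotient to each curve of each $\bB_i$ is a direct sum of isomorphic line bundles.

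(ii) Suppose that, for every $m$, the curve classes of the irreducible covering subfamilies of the $B_{im}$ span $N_1(X_m)$. Then $\bE$ has a filtration whose quotients are line bundles.

(iii) Suppose that, for every $m$, finitely many of these classes generate the closed cone of curves of $X_m$. Then $\bE$ splits.
\end{theorem}

A smooth variety $X\subset\PP^N$ is \emph{prime} if $\Pic X=\ZZ\cdot\cO(1)$. Its \emph{index} is the integer $\iota$ with $K_X=\cO(-\iota)$. A torsion-free sheaf $F$ with $\det F=\cO(k)$ has \emph{slope} $k/\rk F$.

Let all $X_m$ be prime, with no condition on the embeddings $X_m\hookrightarrow X_{m+1}$. We say that $\bX$ \emph{satisfies the property} S if there exist $\kappa>0$, integers $d_m\to\infty$, classes $\beta_1,\dots,\beta_k$ in some $N_2(X_{m_0})$ and, for all large $m$, an irreducible component $B_m$ of the variety of lines on $X_m$, such that:

(S.i) $B_m(x)$ is nonempty and irreducible for general $x\in X_m$;

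(S.ii) the class of every pencil in $B_m$ is a linear combination of $\beta_1,\dots,\beta_k$ in $N_2(X_m)$;

(S.iii) for each $j$, the lines belonging to $(\kappa,d_m)$-tame cones in $B_m$ of class proportional to $\beta_j$ are dense in $B_m$.

A smooth connected curve $C\subset\bX$ is \emph{mobile} if, for all large $m$, it is a member of an irreducible flat family of curves sweeping out a dense subset of $X_m$. A smooth rational curve which is free on all large $X_m$ is mobile.

\begin{theorem}\label{thmS}
Let $\bX$ satisfy the property {\rm S}. A vector bundle $\bE$ on $\bX$ splits if and only if the slopes of the subsheaves of $E_m$ are bounded above independently of $m$. If $\bX$ contains a mobile curve, every vector bundle on $\bX$ splits.
\end{theorem}

Recall that $\mathbf G(\infty)=\varinjlim G(k_m,n_m)$, where $k_m\to\infty$, $n_m-k_m\to\infty$, and each embedding has the form $S\mapsto S\oplus S_0$ for a fixed space $S_0$.

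\begin{theorem}\label{thmEx}
Every vector bundle on $\bX$ splits in each of the following cases. In (a)--(c) the embeddings are arbitrary, and in (d), (e) they are induced by those of $\mathbf G(\infty)$.

(a) The $X_m$ are smooth complete intersections of bounded codimension in projective spaces.

(b) The $X_m$ are smooth complete intersections in projective spaces, their indices tend to $+\infty$, and $\bX$ contains a mobile curve.

(c) The $X_m$ are prime of index $\iota_m$ with $2\iota_m-\dim X_m\to+\infty$, and $\bX$ contains a mobile curve.

(d) The $X_m$ are smooth linear sections of codimension $c_m$ of $G(k_m,n_m)$, and $\max(k_m,n_m-k_m)-c_m\to+\infty$.

(e) The $X_m$ are smooth complete intersections in $G(k_m,n_m)$ of hypersurfaces whose degrees add up to $\delta_m$, with $\min(k_m,n_m-k_m)-\delta_m\to+\infty$, and $\bX$ contains a mobile curve.
\end{theorem}

If infinitely many embeddings in (a)--(c) are non-linear, then $\Pic\bX=0$, so all vector bundles on $\bX$ are trivial. The range in (d) replaces the range $c_m\le(k_m-1)/2$ of \cite{PT2}. The coefficient $2$ in (c) is optimal: $G(2,n)$ has $2\iota-\dim=4$, its lines are free, and the tautological bundle on $\varinjlim G(2,n)$ does not split.

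\section{Proof of the general theorems}

\subsection{Preliminaries on vector bundles}

If $E|_\ell\simeq\bigoplus\cO(a_i)$ with $a_1\ge\dots\ge a_r$, we call $a=(a_1,\dots,a_r)$ the \emph{type} of $\ell$ and put $|a|^2=\sum a_i^2$. The Harder--Narasimhan filtration of $E|_\ell$ determines a flag in $E_x$ for each $x\in\ell$. We use three standard facts about families of bundles on $\PP^1$.

(F1) The type increases in the dominance order under specialization. Hence $|a|^2$ strictly increases whenever the type changes.

(F2) The locus of a given type $b$ has codimension at most $h^1(\cEnd\bigoplus\cO(b_i))$ at each of its points, since it contains a fibre of the map to the versal deformation space.

(F3) Over a reduced base on which the type is constant, the Harder--Narasimhan filtrations form a filtration by subbundles.

Let $B$ be a family on $X$. To a subvariety $Z\subset X$ of codimension two we attach the line bundle $\det R\pi_*Lq^*\cO_Z$ on $B$. By linearity, each rational cycle $\alpha$ of codimension two gives a $\QQ$-line bundle $\lambda_\alpha$. By Grothendieck--Riemann--Roch,
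\begin{equation}\label{lambda}
\lambda_\alpha\cdot\Gamma=\alpha\cdot q_*[\pi^{-1}(\Gamma)]
\end{equation}
for every curve $\Gamma\subset B$. Thus the class of a pencil in a cone $Y$ depends only on its numerical class in $Y$ up to a positive multiple.

On the ruled surface of a pencil, with $n=\deg\psi$ and fibre $f$, the relative canonical class is $-2\sigma-nf$. For a bundle $F$ on this surface we therefore have
\begin{equation}\label{RR}
\deg\det R\pi_*F=\ch_2(F)+c_1(F)\cdot(\sigma+nf/2).
\end{equation}
For any cone put $H=\pi^*\psi\otimes\cO(\sigma)$. This is the unique line bundle on $U_Y$ which has degree one on the fibres and is trivial on $\sigma$. For a pencil, $H^2=n$.

The inequality $t\ge0$ in the next lemma, with its case of equality, is an analogue for cones of the criterion of Elencwajg and Forster \cite{EF} on $\PP^n$.

\begin{lemma}\label{theta}
Let $Y$ be a smooth cone of Picard number one and class $\gamma$, let $E$ be a bundle on $X$, and let $y_0\in Y$ have type $a$. Put
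$$t=\tfrac12|a|^2-\ch_2(E)\cdot\gamma .$$

(i) There is an effective divisor $\Theta\equiv t\psi$, not containing $y_0$, such that $\mult_y\Theta\ge b_1-a_1$ at every point $y$ of type $b$. In particular $t\ge0$.

(ii) If $t=0$, then $q^*E\simeq\bigoplus H^{a_i}$. All curves of $Y$ then have type $a$ and determine the same flag at the vertex.
\end{lemma}

\begin{proof}
(i) Split $E$ on the curve $y_0$, and lift local generators of the summands to a frame $e_1,\dots,e_r$ of $E$ near the vertex $x$. Let $E'$ be the bundle on $U_Y$ which equals $q^*E$ away from $\sigma$ and equals $\bigoplus\cO(-(a_i+1)\sigma)e_i$ near $\sigma$. Its restriction to the fibre over $y_0$ is $\cO(-1)^{\oplus r}$.

Hence $R\pi_*E'$ is locally represented by a square matrix of functions, invertible at $y_0$. The determinants define an effective divisor $\Theta\not\ni y_0$ with $\cO(\Theta)=(\det R\pi_*E')^{-1}$. Its multiplicity at $y$ is at least the corank of the matrix, which is $h^0(E'|_{\pi^{-1}(y)})$. The inclusion $q^*E(-(a_1+1)\sigma)\subset E'$ remains injective on every fibre, so this corank is at least $b_1-a_1$.

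It remains to compute the degree of $\Theta$ on a pencil. In the Grothendieck group,
$$[E']=[q^*E]+\sum_i\big([\cO(-(a_i+1)\sigma)]-[\cO]\big).$$
Since $c_1(q^*E)\cdot\sigma=0$, formula \eqref{RR} gives
$$\deg\det R\pi_*E'=n\ch_2(E)\cdot\gamma+\frac n2\sum a_i-\frac n2\sum a_i(a_i+1)=-nt.$$

(ii) Now $\Theta=0$, so $E'(\sigma)$ is trivial on every fibre. It is therefore the pullback of its restriction to $\sigma$, which is $\bigoplus\psi^{a_i}$. The $i$-th summand gives a rational map $\pi^*\psi^{a_i}\to q^*E$ which is regular away from $\sigma$. Let $k\in\ZZ$ be its order of vanishing along $\sigma$. Its leading coefficient is a nonzero section of $\psi^{k-a_i}\otimes E_x$, so $k\ge a_i$.

We obtain a morphism $\bigoplus H^{a_i}\to q^*E$ which is invertible away from $\sigma$. Its determinant has degree zero on the fibres, so it is invertible everywhere. On $\sigma$ it is given by a constant matrix, and thus the flag is constant.
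\end{proof}

\begin{proposition}\label{cone}
For all $r,\kappa,C$ there exists $d$ with the following property. Let $Y$ be a $(\kappa,d)$-tame cone of class $\gamma$, and let $E$ be a bundle of rank $r$ with $|\ch_2(E)\cdot\gamma|\le C$. If some $y_0\in Y$ has type $a$ with $|a|^2\le C$, then
$$2\ch_2(E)\cdot\gamma=|a|^2.$$
\end{proposition}

\begin{proof}
Take $\Theta\equiv t\psi$ from Lemma \ref{theta}, so that $0\le t\le2C$. Let $Z$ be the closed set where $\mult\Theta>\kappa t$. Every type $b$ occurring outside $Z$ satisfies $b_1\le a_1+2\kappa C$ and $\sum b_i=\sum a_i$. Hence $h^1(\cEnd\bigoplus\cO(b_i))\le K$ for a constant $K$ depending only on $r,\kappa,C$. Choose $d>\max(2C,K+r^2)$.

By tameness, $Z$ is empty or has codimension greater than $d$. Also $y_0\notin Z$. Cutting $Y$ by general very ample divisors through $y_0$, we find an irreducible closed subvariety $Y'\ni y_0$ of dimension $d$ disjoint from $Z$.

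Among the types on $Y'$ choose $b$ with $|b|^2$ maximal. Its locus $M\subset Y'$ is closed by (F1), and $\dim M>r^2$ by (F2). By (F3), the flags at the vertex define a morphism from $M$ to a flag variety of dimension less than $r^2$. This morphism is constant on some pencil.

On the ruled surface of this pencil, the quotients of the relative Harder--Narasimhan filtration have the form $\pi^*V\otimes H^{b_j}$, where $V$ is the restriction of the quotient to $\sigma$. Each $V$ is trivial because the flag is constant. Consequently $2\ch_2(E)\cdot\gamma=|b|^2\ge|a|^2$. The opposite inequality is $t\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmPR}}

(i) Fix one of the families, $\bB$, with class $\gamma$ as in the property P. Proposition \ref{cone}, applied to each curve separately, gives
\begin{equation}\label{norm}
|a(\ell)|^2=2\ch_2(\bE)\cdot\gamma\qquad\text{for all }\ell\in\bB,
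\end{equation}
where $a(\ell)$ is the type of $\ell$. By (F1) the type is locally constant on every $B_m$. By the property R it is constant on every $\bB(x)$.

The loci swept out by the connected components of all the $B_{m'}$ form a countable set of closed subsets covering $X_m$. One of them must contain $X_m$. Thus all curves meeting $X_m$ have the same type, and the type is constant on $\bB$.

By (F3), the universal curve maps to a bundle of flags in $\bE$. By R this map is constant on each $\bB(x)$. By Lemma \ref{descent} it descends to a section over each $X_m$, and these sections are compatible. Hence $\bE$ has a filtration by subbundles which induces the Harder--Narasimhan filtration on every curve of $\bB$.

Now take a filtration of $\bE$ by distinct subbundles which has maximal length. The preceding construction cannot refine any of its quotients, for any $\bB_i$. This proves (i).

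(ii) By Lemmas \ref{chains} and \ref{limit}(i), the quotients found in (i) are direct sums of line bundles.

(iii) By (ii) and induction on the rank, it suffices to split every extension
$$0\to\mathbf M\to\mathbf F\to\cO_\bX\to0$$
in which $\mathbf M$ is a line bundle. By (i), $\mathbf M$ has constant degree on each $\bB_i$.

Suppose that one of these degrees, $e$, is negative. Since $\ch_2(\mathbf F)=\ch_2(\mathbf M)$, formula \eqref{norm} shows that the type of $\mathbf F$ on this family satisfies $a_1^2+a_2^2=e^2$. Also $a_1+a_2=e$, so $a=(0,e)$. The proof of (i) gives a line subbundle $\mathbf F_1\subset\mathbf F$ of degree zero on the curves of the family. On each such curve $\mathbf F_1$ has no nonzero map to $\mathbf M$, so it maps isomorphically onto $\cO$. The curves cover $\bX$, and hence $\mathbf F_1$ splits the extension.

Otherwise $\mathbf M$ is nef on every $X_m$. A general member of an irreducible covering family is free and so has positive anticanonical degree. By Kleiman's ampleness criterion $X_m$ is Fano. Kodaira vanishing gives $H^1(X_m,\mathbf M|_{X_m})=0$, and Lemma \ref{limit}(ii) applies. \qed

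\subsection{Proof of Theorem \ref{thmS}}

In Section \ref{bounded} we will need a version in which the varieties do not form a chain.

\begin{proposition}\label{tower}
Let a smooth projective variety $W$ of dimension at least two be embedded in each of a sequence of prime varieties $X_m$. Suppose that (S.i)--(S.iii) hold with $\beta_j\in N_2(W)$. Let $E_m$ be bundles on $X_m$ with isomorphic restrictions to $W$, and suppose that the slopes of their subsheaves are bounded above by a constant $\mu$. Then $E_m$ splits for all large $m$.
\end{proposition}

\begin{proof}
We omit the index $m$. Let $h$ be the hyperplane class, $r$ the rank of $E$, and $a$ the type of a general line of $B$.

\emph{Step 1: $a$ is bounded independently of $m$.} We have $c_1(E)=(\sum a_i)h$, so restriction to a curve in $W$ bounds $|\sum a_i|$. To bound $a_1$ we use the Grauert--M\"ulich argument (cf.\ \cite[Ch.~II, \S2]{OSS}).

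Let $s$ be the first index with $a_s-a_{s+1}\ge2$, or $s=r$ if there is none. Let $U^\circ$ be the universal curve over the open set of free lines of type $a$. Let $F\subset q^*E$ be the Harder--Narasimhan subbundle of rank $s$ on $U^\circ$. The map $q:U^\circ\to X$ is smooth. On a line $\ell$, its relative tangent bundle is the kernel of $H^0(\cN_{\ell/X})\otimes\cO\to\cN_{\ell/X}$, which is a sum of copies of $\cO(-1)$. All summands of $\mathcal Hom(F,q^*E/F)|_\ell$ have degree at most $-2$.

Therefore the map from $U^\circ$ to the Grassmann bundle of $E$ defined by $F$ has zero differential along the fibres of $q$. By (S.i) it is constant on a general fibre. So $F$ agrees generically with $q^*F_0$ for a saturated subsheaf $F_0\subset E$. As $q$ is smooth, $q^*F_0$ is saturated, and thus equals $F$. The slope of $F_0$ is then at least $a_s\ge a_1-(r-1)$, whence $a_1\le\mu+r-1$.

\emph{Step 2: the class $\alpha=|a|^2h^2-2\ch_2(E)$ vanishes on all pencils in $B$, for large $m$.} We may assume that the $\beta_j$ are integral. By (S.iii) there is a $(\kappa,d_m)$-tame cone which contains a line of type $a$ and has class $\gamma_j$ proportional to $\beta_j$. Since $q^*\cO(1)=H$, we have $h^2\cdot\gamma_j=1$. Hence $\gamma_j=\beta_j/(h^2\cdot\beta_j)$, where the denominator is a nonzero integer. Thus
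$$|\ch_2(E)\cdot\gamma_j|\le|\ch_2(E|_W)\cdot\beta_j|,$$
which is independent of $m$. For large $m$, Proposition \ref{cone} gives $\alpha\cdot\beta_j=0$ for all $j$. Now apply (S.ii).

\emph{Step 3.} By (S.i) and Stein factorization, $B(z)$ is connected for every $z\in X$. By Step 2 and Lemma \ref{theta}(ii), if one line of $B(z)$ has type $a$, then all of them do, and they determine the same flag at $z$. Any two points of $X$ are joined by a chain of lines of $B$ (Lemma \ref{chains}). Hence all lines of $B$ have type $a$.

By (F3) and Lemma \ref{descent}, the flags form a filtration of $E$ by subbundles. Its quotients are sums of line bundles by Lemmas \ref{chains} and \ref{limit}(i). Finally, $X$ is prime and uniruled, hence Fano, and $\dim X\ge2$. Kodaira vanishing gives $H^1(X,\cO(t))=0$ for all $t$, so the filtration splits.
\end{proof}

If the slopes are bounded, then $\bE$ splits by Proposition \ref{tower} and Lemma \ref{limit}(iii). Conversely, if a line bundle on $\bX$ restricts to $\cO(k_m)$ on $X_m$, then $|k_m|$ is non-increasing. So the slopes are bounded for a split bundle.

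Let $C$ be a mobile curve, and let $F\subset E_m$ have rank $s$ and determinant $\cO(k)$ with $k>0$. Then $(\Lambda^sE_m)(-k)$ has a nonzero section, which remains nonzero on a general deformation of $C$. By semicontinuity $H^0(C,(\Lambda^sE_m)(-k)|_C)\ne0$. Thus $k$ is at most the maximal degree of a line subbundle of the fixed bundle $\Lambda^s\bE|_C$. This completes the proof of Theorem \ref{thmS}. \qed

\section{Linear ind-varieties satisfying the properties P and R}

\subsection{The theorem of Penkov and Tikhomirov}

We recall the part of the properties L and A that we need. There are line bundles $\mathbf L_i$ on $\bX$ whose nontrivial restrictions to $X_m$ are globally generated and form a basis of $\Pic X_m$. The family $\bB_i$ consists of all smooth rational curves $\ell$ with $\mathbf L_j\cdot\ell=\delta_{ij}$.

Each $\bB_i(x)$ is covered by a distinguished set of copies of $\mathbf P^\infty$. For $x\in X_m$ and $\mathbf L_i|_{X_m}$ nontrivial, their intersections with $B_{im}(x)$ form a family of projective spaces over a nonempty connected variety $\Pi_{im}(x)$. These families fit together over a connected variety $\Pi_{im}$. Morphisms from $\Pi_{im}(x)$ to varieties of a given dimension are constant for large $m$.

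\begin{corollary}\label{corPT}
Under these assumptions every vector bundle on $\bX$ splits. Thus the property {\rm T} and the vanishing condition in {\rm L} can be omitted from \cite[Theorem 2.1]{PT2}.
\end{corollary}

\begin{proof}
On a distinguished $\mathbf P^\infty$ we have $\psi=\cO(\nu)$ for some $\nu>0$. Its finite-dimensional subspaces provide $(\nu,d)$-tame cones of one class, for all $d$. The connectedness of the $\Pi_{im}$ makes this class the same for all distinguished $\mathbf P^\infty$. This is the property P.

A morphism from $\bB_i(x)$ to a projective variety is constant on each $\mathbf P^\infty$. It induces morphisms on the $\Pi_{im}(x)$, which are constant for large $m$. This gives the property R.

Finally, if $\mathbf L_i|_{X_m}$ is nontrivial, some irreducible component of $B_{im}$ covers $X_m$. Let $\ell_i$ be its curve class. Any curve $C\subset X_m$ is numerically equivalent to $\sum(\mathbf L_i\cdot C)\ell_i$, and the coefficients are nonnegative. So Theorem \ref{thmPR}(iii) applies.
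\end{proof}

\subsection{Linear sections of $\mathbf G(\infty)$}

We prove Theorem \ref{thmEx}(d). After passing to a subchain and dualizing if necessary, we may assume that $k_m\ge n_m-k_m$ and $\dim X_m\ge5$. By the Lefschetz Theorem, $X_m$ is prime and $H_4(X_m,\QQ)=H_4(G(k_m,n_m),\QQ)$. Let $\bB$ be the family of all lines.

Let $x\in X_m$ correspond to $S\subset\mathbb C^{n_m}$. For each $S''\supset S$ of dimension $k_m+1$, the hyperplanes of $S''$ which belong to $X_m$ form a projective space of dimension at least $k_m-c_m$. The lines through $x$ in this space form a cone $(\PP^p,\cO(1))$ with $p\ge k_m-c_m-1$. These cones are the fibres of a surjection $B_m(x)\to\PP^{n_m-k_m-1}$.

Each of them has the class of a plane of one fixed kind in the grassmannian, so P holds. For large $m$, a morphism from $B_m(x)$ to a fixed projective variety is constant on these fibres. It descends to $\PP^{n_m-k_m-1}$ by Lemma \ref{descent}, and so it is constant. Thus R holds, and Theorem \ref{thmPR}(iii) applies. \qed

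\subsection{The property R alone is not sufficient}\label{counter}

Fix $k\ge1$. Let $\bX$ be the standard linear limit of the grassmannians of isotropic $(n-k)$-dimensional subspaces $S$ of a symplectic space $V$ of dimension $2n$, denoted $\mathbf G\mathrm S(\infty,k)$ in \cite{PT2}. A line is a set $\{S\mid S'\subset S\subset S''\}$, where $S'$ is isotropic of dimension $n-k-1$ and $S''\subset S'^\perp$ has dimension $n-k+1$.

The variety of lines through $S$ is the blow-up of $\PP(V/S)$ along $\PP(S^\perp/S)=\PP^{2k-1}$. Two general points of $\PP(V/S)$ lie in a subspace of codimension $2k$ disjoint from the centre. Hence the family of all lines satisfies R. Moreover, every point of $\bB(x)$ lies in a copy of $\mathbf P^\infty$, either disjoint from the exceptional divisor $\PP^{2k-1}\times\mathbf P^\infty$ or contained in it.

Consider the bundle of rank $2k$ with fibres $S^\perp/S$. On a line with $S''$ not isotropic, it is the trivial bundle with fibre $S''^\perp/S'$. On a line with $S''$ isotropic, it contains $S''/S\simeq\cO(1)$. Since $\Pic\bX=\ZZ$, it does not split. In particular, the class $\gamma$ in the property P cannot be allowed to depend on the curve.

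\section{Ind-varieties satisfying the property S}

\subsection{Tame varieties}

Suppose that a section of a bundle $F$ on a smooth variety $Y$ vanishes to order exactly $j$ at the general point of an irreducible subvariety $W$. Its $j$-jet along $W$ is then a nonzero section of $(S^j\Omega_Y\otimes F)|_W$, which we call its \emph{leading term}. The following lemma is a variant of a vanishing theorem of Schneider \cite{Sch}.

\begin{lemma}\label{tangent}
Let $Y\subset\PP^N$ be smooth of codimension $c$, and let $W\subset Y$ be an irreducible closed subvariety with $\dim W>c$. If $G$ is a bundle on $W$ with $G^*$ ample, then $H^0(W,S^j(\Omega_Y(1))|_W\otimes G)=0$ for all $j\ge0$.
\end{lemma}

\begin{proof}
The pairs $(w,v)\in W\times\PP^N$ with $v$ in the embedded tangent space to $Y$ at $w$ form an irreducible projective variety of dimension greater than $N$. So each pair lies on a complete irreducible curve $\Gamma\times\{v\}$ in this variety. By the Euler sequence, a vector representing $v$ gives a section of $T_Y(-1)|_\Gamma$. Evaluating a section of $S^j(\Omega_Y(1))\otimes G$ on it gives a section of $G|_\Gamma$, which must be zero. All tangent directions at $w$ arise in this way.
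\end{proof}

Pukhlikov (for hypersurfaces) and Cheltsov proved that, on a smooth complete intersection of codimension $c$, a divisor in $|\cO(t)|$ has multiplicity at most $t$ along subvarieties of dimension at least $c$; see \cite[Section 2]{Su}. Part (ii) below applies also when $c$ is much larger than the dimension.

\begin{proposition}\label{tame}
Let $Y\subset\PP^N$ be smooth and connected, of dimension $p$ and codimension $c$. Then $(Y,\cO(1))$ is $(1,d)$-tame in each of the cases:

(i) $p-c>d$;

(ii) $Y$ is a complete intersection and $p>d(d+1)$.
\end{proposition}

\begin{proof}
In both cases $Y$ is prime, by the Barth--Larsen and Lefschetz Theorems \cite[Ch.~3]{L}. Suppose that $D\in|\cO_Y(t)|$, $1\le t\le d$, has multiplicity $j>t$ along an irreducible subvariety $W$ of codimension $w\le d$. The leading term of its equation shows that
\begin{equation}\label{lead}
H^0\big(W,(S^j\Omega_Y)(t)|_W\big)\ne0.
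\end{equation}
In case (i) this contradicts Lemma \ref{tangent} with $G=\cO(t-j)$.

In case (ii) put $A=\cO_Y(1)^{\oplus(N+1)}$, and let $\cN$ be the normal bundle of $Y$, a sum of line bundles of positive degree. The kernel $\widetilde T$ of the surjection $A\to\cN$ maps onto $T_Y$.

We first show that $j\le tw$. Otherwise $\Delta=(w/j)D$ is numerically equivalent to $\varepsilon h$ with $\varepsilon<1$, where $h$ is the hyperplane class. Since $\mult_W\Delta=w$, the zero scheme $V$ of the multiplier ideal of $\Delta$ contains $W$ \cite[Example 9.3.5]{L}. Put $v=\dim V$ and $u=p-v$. Then $1\le u\le w$ and $u<v$. The vanishing theorems of Nadel \cite[Theorem 9.4.8]{L} and Kodaira give
$$H^i(V,K_Y(s)|_V)=0\qquad\text{for } i>0,\ s\ge1.$$
Consider the exact sequence of vector bundles
$$0\to\Lambda^u\widetilde T\to\Lambda^uA\to\Lambda^{u-1}A\otimes\cN\to\dots\to S^u\cN\to0.$$
All terms after $\Lambda^u\widetilde T$ are sums of bundles $\cO(s)$ with $s\ge1$. Tensoring with $K_Y|_V$, we get an acyclic resolution of length $u<v$. Hence $H^v(V,(K_Y\otimes\Lambda^u\widetilde T)|_V)=0$.

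The bundle $\Omega_Y^v=K_Y\otimes\Lambda^uT_Y$ is a quotient of $K_Y\otimes\Lambda^u\widetilde T$, and $H^v(V,\cdot)$ is right exact. So $H^v(V,\Omega^v_Y|_V)=0$. But $h^v\in H^v(Y,\Omega_Y^v)$ has nonzero pullback to a resolution of a $v$-dimensional component of $V$, and this pullback factors through $H^v(V,\Omega^v_Y|_V)$. This contradiction proves that $j\le tw$.

It follows that $t<j\le d^2<\dim W$. As in the study of symmetric forms on complete intersections \cite{BR}, consider the Koszul resolution
$$0\to\Lambda^j\cN^*\to\dots\to\cN^*\otimes S^{j-1}A^*\to S^jA^*\to S^j\widetilde T^*\to0.$$
Twist it by $\cO(t)$ and pull it back to a resolution $W'$ of $W$. All terms but the last are sums of negative powers of the nef and big bundle $\cO(1)$. By Kawamata--Viehweg vanishing they have no cohomology in degrees less than $\dim W$. The length of the resolution is at most $j<\dim W$, so $(S^j\widetilde T^*)(t)$ has no nonzero sections on $W'$. As $S^j\Omega_Y$ is a subbundle of $S^j\widetilde T^*$, this contradicts \eqref{lead}.
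\end{proof}

\subsection{Fano complete intersections}\label{fanoci}

On a prime variety $X$ of index $\iota$, all lines through a general point $x$ are free. The scheme of these lines is therefore empty or smooth of pure dimension $\iota-2$ \cite[II.3]{K}. It is a closed subscheme of $\PP(T_xX)$, and $\psi=\cO(1)$ on it. If it is nonempty and irreducible, it equals $B(x)$ for the unique covering component $B$ of the variety of lines.

\begin{proof}[Proof of Theorem \ref{thmEx}(b)]
Let $X\subset\PP^N$ be a smooth complete intersection of large index $\iota=N+1-\delta$, where $\delta$ is the sum of the degrees. The lines through $x$ are defined in $\PP^{N-1}$ by the $\delta$ homogeneous components of the Taylor expansions of the equations at $x$. For general $x$ they thus form a smooth complete intersection of dimension $\iota-2$. By the Lefschetz Theorem, $X$ is prime and $\dim N_2(X)=1$.

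Proposition \ref{tame}(ii) now gives (S.i)--(S.iii), with $k=1$ and $\beta_1$ the class of any fixed surface. So Theorem \ref{thmS} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmEx}(e)]
We omit the index $m$, which we take large. The lines through $x$ are defined in $\PP^{k-1}\times\PP^{n-k-1}$ by $\delta$ equations with bidegrees of the form $(s,s)$, $s\ge1$. For general $x$, they form a smooth complete intersection of ample divisors, which is connected.

Both projections of $B(x)$ are surjective. By generic smoothness, their general fibres are smooth complete intersections in projective spaces, of dimensions $k-1-\delta$ and $n-k-1-\delta$. Proposition \ref{tame}(ii) applies to them.

The corresponding cones lie in the two kinds of maximal linear subspaces of $G(k,n)$. Their classes are therefore the two classes of planes, which form a basis of $H_4(X,\QQ)=H_4(G(k,n),\QQ)$. The embeddings of $\mathbf G(\infty)$ preserve this basis. Thus the property S holds, and Theorem \ref{thmS} applies.
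\end{proof}

\subsection{Prime Fano manifolds of large index}

\begin{proof}[Proof of Theorem \ref{thmEx}(c)]
Let $X$ be prime of dimension $n$ and index $\iota$, with $2\iota-n\ge5$. By Mori's theorem, every point lies on a rational curve of anticanonical degree at most $n+1<2\iota$, that is, on a line.

For general $x$, the lines through $x$ form a smooth subvariety of $\PP^{n-1}$ of dimension $p=\iota-2$. Its dimension exceeds its codimension by $2\iota-n-3$. So it is irreducible, and it is $(1,2\iota-n-4)$-tame by Proposition \ref{tame}(i). To obtain the property S, and so to apply Theorem \ref{thmS}, it remains to show that $\dim N_2(X)=1$.

For every $z\in X$, the irreducible components of $B(z)\subset\PP^{n-1}$ have dimension at least $p$. Each has Picard number one by Lemma \ref{picard}, and any two have a curve in common. Hence all pencils with vertex $z$ have the same class.

Given $z,z'\in X$, choose an irreducible curve through both points and an irreducible surface in $U$ mapping onto this curve. The fibres of the surface over $z$ and $z'$ support nonzero effective $1$-cycles which are numerically equivalent in $U$. Since $\psi$ is the restriction of the relative canonical bundle of $\pi$, formula \eqref{lambda} shows that all pencils in $B$ have one class $\gamma$.

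Let $\alpha$ be a rational cycle of codimension two with $\alpha\cdot\gamma=0$. We must show that $\alpha\equiv0$. The class $\pi^*\lambda_\alpha$ is numerically trivial on all fibres of $q$, and a general fibre has Picard group $\ZZ$. So, on the normalization of $U$, this class is represented by a $\QQ$-divisor which does not dominate $X$.

Write this divisor as $q^*G+D$, where $G$ is a $\QQ$-divisor on $X$ and every prime divisor of $X$ is dominated by a prime divisor not occurring in $D$. By the negativity lemma for fibrations \cite[Lemma 3.3]{Bi}, such a divisor $D$ is effective if $-D$ is $q$-nef. Applying this to $\pm D$ gives $D=0$. Restriction to a fibre of $\pi$ now gives $G\equiv0$. Thus $\lambda_\alpha\equiv0$.

Let $T\subset X$ be an irreducible surface. By Lemma \ref{chains}(i), some smooth projective surface $T'$ mapping onto $T$ carries a family of chains of lines from a fixed point to the corresponding points of $T$. Two sections of a $\PP^1$-bundle over $T'$ differ by the pullback of a divisor class on $T'$. By \eqref{lambda} and $\lambda_\alpha\equiv0$, the class $\alpha$ has the same degree on both. Moving along the chain to its constant first section, we find $\alpha\cdot T=0$.
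\end{proof}

\section{Complete intersections of bounded codimension}\label{bounded}

\subsection{Proof of Theorem \ref{thmEx}(a)}

We may assume that $X_m\subset\PP^{N_m}$ is defined by at most $c$ equations, all of degree at least two, and that $\dim X_m\ge c+5$. By the Lefschetz Theorem, $X_m$ is prime and simply connected, and $H^4(X_m,\ZZ)=\ZZ h^2$.

By Lemma \ref{limit}(iii), it is enough to split $E_W=\bE|_W$ for $W=X_{m_0}$ and all large $m_0$. Put $w=\dim W$, and write $\cO_{X_m}(1)|_W=\cO_W(\nu_m)$. The sequence $\nu_m$ is nondecreasing.

We begin with a bound on slopes. Let $X\supset W$ be a prime variety of codimension at most $c$ with $\cO_X(1)|_W=\cO_W(\nu)$, and let $E$ be a bundle on $X$ extending $E_W$. Choose $k_0>0$ such that all the bundles $(\Lambda^sE_W)^*(k_0)$ are ample. A subsheaf of $E$ of rank $s$ and determinant $\cO(k)$ gives a nonzero section of $(\Lambda^sE)(-k)$. Its leading term along $W$ is a nonzero section of
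$$S^j(\Omega_X(1))|_W\otimes(\Lambda^sE_W)(-(k+j)\nu)$$
for some $j\ge0$. By Lemma \ref{tangent},
\begin{equation}\label{slope}
k\nu<k_0.
\end{equation}

\emph{Case 1: $\nu_m\to\infty$.} Write $c_i(E_m)=u_{im}h^i$ for $i=1,2$. The integers $u_{im}\nu_m^i$ do not depend on $m$, so $u_{im}=0$. By \eqref{slope}, $E_m$ is slope semistable for large $m$. A semistable bundle with $c_1=c_2=0$ is an iterated extension of unitary flat bundles \cite[Theorems 1 and 2]{Si}. Since $\pi_1(X_m)=1$ and $H^1(\cO_{X_m})=0$, the bundle $E_m$ is trivial.

\emph{Case 2: $\nu_m$ is bounded.} Taking $m_0$ large, we have $\nu_m=1$ for all $m\ge m_0$. Every point of $\PP^{N_{m_0}}$ lies in an embedded tangent space of $W$, since the corresponding polar equations, at most $c$ in number, have a common zero on $W$. So $W$ has no isomorphic linear projection to a smaller space. Consequently $W$ is a complete intersection in each $\PP^{N_m}$, defined by its original equations and by linear forms.

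Choose $t_0\ge2$, at least as large as the degrees of these equations, such that
\begin{equation}\label{serre}
H^i(W,(\cEnd E_W)(-t))=0\qquad\text{for } i<w,\ t\ge t_0.
\end{equation}

\begin{lemma}\label{replace}
Let $X\subset\PP^{N_m}$ be a smooth complete intersection containing $W$, of codimension at most $c$ and dimension $n\ge2w$. Suppose that $E_W$ extends to a bundle $E$ on $X$. Then any equation of $X$ of degree $e>t_0$ can be replaced by one of degree $t_0$, so that the new complete intersection is smooth, contains $W$, and carries a bundle extending $E_W$.
\end{lemma}

\begin{proof}
We first show that $H^2(X,F)=0$ for $F=(\cEnd E)(-t)$, $t\ge t_0$. In the sequence
$$0\to\cN^*_{X/\PP}|_W\to\cN^*_{W/\PP}\to\cN^*_{W/X}\to0$$
the first two terms are sums of negative line bundles. Thus $S^j\cN^*_{W/X}$ has a Koszul resolution of length at most $c$ by sums of bundles $\cO(-s)$ with $s\ge0$. As $c+2<w$, condition \eqref{serre} gives $H^2(W,S^j\cN^*_{W/X}\otimes F)=0$ for all $j$. Hence $H^2$ of $F$ vanishes on every infinitesimal neighbourhood of $W$, and so on the formal completion $\widehat X$ along $W$.

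The complement $X\setminus W$ is covered by $N_m-w$ affine open sets, so its cohomological dimension is less than $n-2$. Under this condition the map $H^2(X,F)\to H^2(\widehat X,\widehat F)$ is injective \cite[Ch.~III, Theorem 3.4]{H}. Therefore $H^2(X,F)=0$.

Let $X'$ be defined by the remaining equations. Then $X\in|\cO_{X'}(e)|$, so $X'$ is smooth along $X$ and has only finitely many singular points. The obstructions to extending $E$ to the successive infinitesimal neighbourhoods of $X$ in $X'$ lie in the groups $H^2(X,(\cEnd E)(-je))$, $j\ge1$, which vanish.

By Grothendieck's theorem \cite[Exp.~XII, Cor.~3.4]{SGA2}, a bundle on the completion of a projective Cohen--Macaulay variety of dimension at least three along an ample Cartier divisor extends to an open neighbourhood of the divisor. Thus $E$ extends to the complement of a finite subset of $X'\setminus X$.

Intersect $X'$ with a general hypersurface of degree $t_0$ containing $W$. The base scheme of this linear system is $W$. So the intersection avoids both finite sets, and it is smooth away from $W$ by Bertini's theorem. It is smooth along $W$ because the equations of these hypersurfaces generate $\cN^*_{W/X'}(t_0)$, whose rank $n+1-w$ exceeds $w$.
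\end{proof}

For large $m$, at most $c$ applications of the lemma give a smooth complete intersection $\widetilde X_m\supset W$ of index at least $N_m+1-ct_0$, with a bundle extending $E_W$. By subsection \ref{fanoci}, these varieties satisfy (S.i)--(S.iii) with $\beta_1$ the class of a surface in $W$. The slopes are bounded by \eqref{slope}. By Proposition \ref{tower}, $E_W$ splits. \qed

\subsection{A limit of hypersurfaces without projective ind-subspaces}

Start with a smooth hypersurface $X_1$ of dimension at least three. Given $X_m=\{F_m=0\}\subset\PP^{N_m}$, put $N_{m+1}=2N_m+1$ and $F_{m+1}=F_m^s+G$. Here $s$ is large, and $G$ is a general form of degree $\delta=s\deg F_m$ vanishing on $\PP^{N_m}$.

The hypersurface $X_{m+1}$ is smooth away from $X_m$ by Bertini's theorem. It is smooth along $X_m$ because the derivatives of $G$ in the $N_m+1$ new variables have no common zero there.

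The morphisms $\PP^2\to\PP^{N_{m+1}}$ of degree between $1$ and $m$ depend on a number of parameters which is independent of $\delta$. If the image of such a morphism is not in $\PP^{N_m}$, then containing it imposes at least $\binom{\delta+1}{2}$ conditions on $G$. So for large $s$ every such morphism with image in $X_{m+1}$ has image in $X_m$.

Consequently every morphism $\PP^n\to\bX$ of degree $e\ge1$, with $n\ge2$, has image in $X_e$, and so $n\le\dim X_e$. Thus every morphism $\mathbf P^\infty\to\bX$ is constant. The property A also fails: the sections at infinity of its cones would give morphisms $\PP^n\to\bX$ of one positive degree for all $n$. The BVTS Theorem holds on $\bX$ by Theorem \ref{thmEx}(a).

\section{Appendix}

This section contains the auxiliary facts used above.

\begin{lemma}\label{descent}
Let $q:Z\to X$ be a surjective morphism of reduced projective schemes, with $X$ normal and irreducible. A morphism $f:Z\to T$ to a variety which is constant on the fibres of $q$ factors through $X$.
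\end{lemma}

\begin{proof}
The image of $(q,f)$ is proper and bijective over $X$. In characteristic zero it is isomorphic to $X$ by Zariski's Main Theorem.
\end{proof}

Part (ii) of the next lemma is essentially known; see \cite{AW}, \cite{P} and especially \cite{MOS}. The last step of its proof is in the spirit of \cite{BS}.

\begin{lemma}\label{chains}
Let $X$ be smooth and projective, and let $B_1,\dots,B_k$ be irreducible covering families whose curve classes span $N_1(X)$.

(i) For any $x_0\in X$, there is a projective variety of chains of these curves starting at $x_0$ whose end point map is onto $X$.

(ii) If a bundle $G$ restricts to each of these curves as a sum of isomorphic line bundles, then $\cEnd G$ is trivial.
\end{lemma}

\begin{proof}
(i) By \cite[IV.4.16]{K}, some dense open subset of $X$ has a proper morphism whose fibres are classes of points joined by chains. Suppose that the base has positive dimension. The closure of the preimage of a divisor is then disjoint from a general fibre, which contains a curve of every $B_i$. This nonzero effective divisor is numerically trivial, a contradiction.

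So every point is joined to $x_0$ by a chain. The chains whose links belong to a prescribed sequence of families form a projective variety. There are countably many such sequences, so one of these varieties maps onto $X$.

(ii) The bundle $V=\cEnd G$ is trivial on the curves. Transport along chains therefore trivializes its pullback to the variety in (i). Pass to an irreducible subvariety which is generically finite over $X$, and then take its normalization, Stein factorization and Galois closure. We obtain a finite Galois cover $f:Z\to X$ with $Z$ normal and $f^*V$ trivial.

The stabilizer of a point of $Z$ acts trivially on the fibre of $f^*V$ at that point, hence on $H^0(Z,f^*V)$. If $K$ is the kernel of the Galois action on this space, then $Z/K\to X$ is \'etale. But $X$ is smooth and rationally chain connected, hence simply connected. So the action is trivial, and the trivialization descends to $X$.
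\end{proof}

\begin{lemma}\label{limit}
(i) If $\cEnd G$ is trivial on a connected projective variety, then $G$ is a sum of isomorphic line bundles. The same holds for a bundle on $\bX$ whose endomorphism bundle is trivial on every $X_m$.

(ii) A short exact sequence of bundles on $\bX$ splits if it splits on every $X_m$.

(iii) If all $X_m$ are prime and all $E_m$ split, then $\bE$ splits.
\end{lemma}

\begin{proof}
(i) Evaluation at a point identifies the algebra of global endomorphisms with a full matrix algebra. Its matrix units give the decomposition.

(ii) The splittings over the $X_m$ form an inverse system of nonempty finite-dimensional affine spaces. It satisfies the Mittag-Leffler condition, so its limit is nonempty.

(iii) The filtrations of the $E_m$ by decreasing degree of the summands are canonical and compatible with restriction. Apply (i) to the quotients and (ii) to the extensions.
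\end{proof}

The last lemma is a numerical form of Barth's theorem which allows singularities.

\begin{lemma}\label{picard}
An irreducible closed subvariety $V\subset\PP^N$ of dimension $v$ with $2v\ge N+2$ has Picard number one.
\end{lemma}

\begin{proof}
Let $L$ be a line bundle on $V$ with $L\cdot h^{v-1}=0$. We must show that $L\equiv0$. By \cite[Exp.~XIII, Theorem 4.6]{SGA6}, it is enough to check that $L^2\cdot h^{v-2}=0$.

Use subscripts for the two pullbacks to $V\times V$. The refined intersection \cite[Ch.~6]{Fu} of $V\times V$ with the diagonal of $\PP^N\times\PP^N$ is a cycle class $\zeta$ on the diagonal of $V$. Its image in $V\times V$ is $\sum_ih_1^ih_2^{N-i}\cap[V\times V]$. Since $L_1$ and $L_2$ agree on the diagonal,
$$(L^2\cdot h^{v-2})\deg V=L_1^2h_1^{2v-N-2}\cdot\zeta=L_1L_2h_1^{2v-N-2}\cdot\zeta=(L\cdot h^{v-1})^2=0.$$
\end{proof}

\end{document}
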